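\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Zp}{\mathbb Z_{\geq 0}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\Fq}[3]{{}_2\varphi_1\left(\genfrac{}{}{0pt}{}{#1}{#2};q,#3\right)}

\begin{document}

\title[The dual transmutation kernel]
{An elementary evaluation of the dual transmutation kernel
for the little $q$-Jacobi function transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Koelink and Rosengren expressed the dual transmutation kernel for the
little $q$-Jacobi function transform as a sum of two very-well-poised
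${}_8W_7$-series. A short proof of their theorem is given. The kernel is
quasi-periodic in the parameter that fixes the $q$-grid, and so it is
determined by two residues. Each residue is a Poisson kernel for
Al-Salam--Chihara polynomials, which is summed by telescoping. The only
$q$-series identities used are the $q$-binomial theorem and one of Heine's
transformations. The same argument covers the continuous and the discrete
spectrum.
\end{abstract}

\maketitle

\section{Introduction}

The little $q$-Jacobi function transform is a $q$-analogue of the Jacobi
transform, with a ${}_2\varphi_1$-series as kernel and a sum over a
$q$-grid in place of the integral. It originates in harmonic analysis on
the quantum $SU(1,1)$ group, see Kakehi, Masuda and Ueno \cite{KMU}, Kakehi
\cite{Ka} and Koelink and Stokman \cite{KS}.

We fix $0<q<1$ and write $q$-shifted factorials and basic hypergeometric
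series as in \cite{GR}. An exponent $\pm1$ means that both choices are
listed, and a ${}_2\varphi_1$-series stands for its meromorphic
continuation. Put
\begin{equation}\label{def}
\begin{split}
\phi_\lambda(x;a,b;q)&=\Fq{a\sigma,a/\sigma}{ab}{-\frac{bx}{a}},
\qquad \lambda=\tfrac12(\sigma+\sigma^{-1}),\\
\omega_k(a,b)&=(ab)^k\frac{(-byq^k/a;q)_\infty}{(-yq^k;q)_\infty},
\qquad k\in\Z.
\end{split}
\end{equation}
For $a>b>0$, $ab<1$ and $y>0$, let $\cH$ be the Hilbert space of sequences
with $\|u\|^2=\sum_{k\in\Z}|u_k|^2\omega_k(a,b)<\infty$. On finitely
supported sequences the transform is
\[
(\cF u)(\lambda)=\sum_{k\in\Z}u_k\,\phi_\lambda(yq^k;a,b;q)\,\omega_k(a,b).
\]
By the Plancherel theorem \cite{Ka}, \cite[App.~A]{KS}, it extends to a
unitary operator $\cF\colon\cH\to L^2(d\nu)$. Here
$d\nu=d\nu(\cdot;a,b;y;q)$ is a positive measure on $\R$, consisting of an
absolutely continuous part on $[-1,1]$ and countably many point masses. We
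do not need its explicit form \cite[(1.10)]{KR}.

The purpose of this paper is to give a simpler proof of the main theorem of
Koelink and Rosengren \cite[Thm.~2.1]{KR}. It evaluates the dual
transmutation kernel
\begin{equation}\label{P}
P_t(\lambda,\mu;q^\alpha;a,b)=\sum_{k\in\Z}t^k\,
\phi_\mu(yq^k;aq^\alpha,bq^\alpha;q)\,\phi_\lambda(yq^k;a,b;q)\,\omega_k(a,b)
\end{equation}
as a sum of two ${}_8W_7$-series, and gives a product formula for it.

Special cases are due to Rahman \cite[App.~B]{KS}. The proof in \cite{KR}
combines Watson's transformation, Bailey's three-term transformation and an
extension of the ${}_1\psi_1$-sum, and it needs a second summation formula
for the mass points. The simplest earlier approach that we know is that of
Rosengren \cite{Ro}, who follows an idea of Stokman \cite{St}. He turns a
much more general sum into a contour integral by Parseval's formula, and
evaluates the integrals involved by the residue expansions
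\cite[(4.10.8), (4.10.9)]{GR}. For \eqref{P} this gives three balanced
${}_4\varphi_3$-series \cite[(3.13)]{KR}, rather than the formula of the
theorem. The passage between the two forms, described in
\cite[Remark~3.4]{KR}, uses Bailey's transformations
\cite[(III.23), (III.36), (III.37)]{GR} and two applications of the
three-term identity for theta functions. The larger region of convergence
at the mass points also remains to be dealt with.

We instead regard \eqref{P} as a function of $y$. It is quasi-periodic and
has two $q$-grids of simple poles, so it is a sum of two theta quotients.
Their coefficients are residues, and these turn out to be Poisson kernels
for Al-Salam--Chihara polynomials. This explains why two ${}_8W_7$-series
occur, and it produces them in the required form. We also prove the Poisson
kernel formula from scratch, by one partial fraction decomposition. No
integral has to be evaluated, and no transformation of a series higher than
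${}_2\varphi_1$ is used.

The theorem is stated in \S2. In \S3 we derive two summation formulas and
indicate the origin of the methods, and in \S4 we apply them to \eqref{P}.

We end the introduction with the notation and the classical facts that we
need. The theta function $\theta(x)=(x,q/x;q)_\infty$ satisfies
$\theta(qx)=-\theta(x)/x$, and
\[
{}_8W_7(A;A_1,\dots,A_5;q,z)=\sum_{j=0}^\infty\frac{1-Aq^{2j}}{1-A}
\frac{(A,A_1,\dots,A_5;q)_j}{(q,qA/A_1,\dots,qA/A_5;q)_j}\,z^j .
\]
The $q$-binomial theorem and Heine's transformation
\cite[(II.3), (III.3)]{GR} read
\begin{gather}
\sum_{n=0}^\infty\frac{(A;q)_n}{(q;q)_n}x^n
=\frac{(Ax;q)_\infty}{(x;q)_\infty},\qquad |x|<1,\label{binom}\\
\Fq{A,B}{C}{x}=\frac{(ABx/C;q)_\infty}{(x;q)_\infty}\,
\Fq{C/A,C/B}{C}{\frac{ABx}{C}}.\label{heine}
\end{gather}
For the convergence at the mass points we use Poincar\'e's theorem
\cite[\S8.2]{El}. It states that if
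$F_n=(A+B+o(1))F_{n-1}-(AB+o(1))F_{n-2}$ with $|A|\neq|B|$, then either
$F_n=0$ for all large $n$, or $F_n/F_{n-1}$ tends to $A$ or to $B$.

\section{Statement of the main result}

The spectral variables are written as $\lambda=\frac12(\sigma+\sigma^{-1})$,
$\mu=\frac12(\tau+\tau^{-1})$ and $\eta=\frac12(\rho+\rho^{-1})$, with
$|\sigma|,|\tau|,|\rho|\geq1$. The exponents $\alpha,\beta\in\C$ are only
required to be such that the little $q$-Jacobi functions involved are
defined.

\begin{theorem}[Koelink and Rosengren]\label{main}
Let $a>b>0$, $ab<1$, $y>0$, and put $c=aq^\alpha$, $d=bq^\alpha$.

\textup{(i)} The series \eqref{P} converges absolutely for
$|q^\alpha\sigma\tau|<|t|<1/ab$. If $\lambda$ is a mass point of $d\nu$,
it converges absolutely for $|q^\alpha\tau/\sigma|<|t|<1/ab$.

\textup{(ii)} In both cases, if moreover $|t|>q/ab$ and
$t\notin c^2q^{\Zp}\cup d^2q^{\Zp}$, then
\begin{equation}\label{formula}
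\begin{split}
P_t(\lambda,\mu;q^\alpha;a,b)={}&
\frac{(q,b\sigma^{\pm1},d\tau^{\pm1},aq^{2\alpha}\sigma^{\pm1}/t,
c\tau^{\pm1}/t;q)_\infty}
{(ab,cd,b/a,abt,c^2/t,q^\alpha\sigma^{\pm1}\tau^{\pm1}/t;q)_\infty}\,
\frac{\theta(-abyt)}{\theta(-y)}\\
&\quad\times{}_8W_7\Bigl(\frac{c^2}{qt};a\sigma^{\pm1},c\tau^{\pm1},
\frac{cd}{qt};q,\frac{q}{abt}\Bigr)\\
+{}&
\frac{(q,a\sigma^{\pm1},c\tau^{\pm1},bq^{2\alpha}\sigma^{\pm1}/t,
d\tau^{\pm1}/t;q)_\infty}
{(ab,cd,a/b,abt,d^2/t,q^\alpha\sigma^{\pm1}\tau^{\pm1}/t;q)_\infty}\,
\frac{\theta(-b^2yt)}{\theta(-by/a)}\\
&\quad\times{}_8W_7\Bigl(\frac{d^2}{qt};b\sigma^{\pm1},d\tau^{\pm1},
\frac{cd}{qt};q,\frac{q}{abt}\Bigr).
\end{split}
\end{equation}

\textup{(iii)} If $|q^\alpha\tau|<|t|<1/\sqrt{ab}$ and
$|q^{\beta-\alpha}t\rho|<|s|<|tq^{-2\alpha}|/\sqrt{ab}$, then
\[
P_s(\mu,\eta;q^\beta;c,d)=\int_\R
P_{q^{2\alpha}s/t}(\lambda,\eta;q^{\alpha+\beta};a,b)\,
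P_t(\lambda,\mu;q^\alpha;a,b)\,d\nu(\lambda).
\]
\end{theorem}

\begin{remark}
The arXiv version of \cite[Thm.~2.1]{KR} has $-qb/ay$ where
$\theta(-by/a)$ has $-qa/by$. This is a misprint, as one sees from
\cite[Prop.~3.1]{KR}. At isolated values of $t$ where a denominator
vanishes, the right hand side of \eqref{formula} is defined by continuity;
the proof shows that these singularities are removable. For $a/b\in q^\Z$
the individual terms are undefined, and \eqref{formula} holds as a limit in
$a$, see Remark~\ref{degenerate}.
\end{remark}

\section{Two summation formulas}

The first formula computes a bilateral sum from the residues of its
summand. Comparing the poles of a quasi-periodic sum with those of a theta
quotient is a standard technique for Jackson integrals; see Ito and
Forrester \cite[\S2.1]{IF} for the case of the ${}_1\psi_1$-sum. We
make the comparison for large $|z|$, outside the annulus of convergence.
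This is what allows the mass points to be included without extra work.

\begin{lemma}\label{bilateral}
Let $a,b\in\C\setminus\{0\}$ with $a/b\notin q^\Z$, and put
$\Omega=\C\setminus(\{0\}\cup a^{-1}q^\Z\cup b^{-1}q^\Z)$. Let $f$ be
holomorphic on $\C$, except for at most simple poles at $q^{-n}/a$ and
$q^{-n}/b$, $n\in\Zp$. Assume that, for some $M$, we have
$f(xq^{-n})=O(M^n)$ as $n\to\infty$, uniformly on compact subsets of
$\Omega$. Then for $e\in\{a,b\}$ the series
\[
R_e(z)=\sum_{n=0}^\infty r_n(e)z^{-n},\qquad
r_n(e)=\lim_{x\to q^{-n}/e}(1-exq^n)f(x),
\]
converges for $|z|>M$. Suppose that $R_a$ and $R_b$ continue
meromorphically to $|z|>\kappa$. Let $x\in\Omega$ and
$r=\limsup_{n\to\infty}|f(xq^{-n})|^{1/n}$. Then, for
$\max(\kappa,r)<|z|<1$,
\begin{equation}\label{bil}
\sum_{k\in\Z}z^kf(xq^k)=\frac{(q;q)_\infty^2}{\theta(z)}
\left(\frac{\theta(axz)}{\theta(ax)}R_a(z)
+\frac{\theta(bxz)}{\theta(bx)}R_b(z)\right).
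\end{equation}
\end{lemma}

\begin{proof}
Call the right hand side $E(x,z)$. Replacing $x$ by $qx$ divides both sides
by $z$. So we may restrict $x$ to the disc $D$ given by $|ax|,|bx|<1$, in
which $f(x)=\sum_{j\geq0}f_jx^j$. Put
\begin{equation}\label{H}
H(x,z)=\sum_{j=0}^\infty\frac{f_jx^j}{1-zq^j}
+\sum_{n=1}^\infty z^{-n}f(xq^{-n}).
\end{equation}
For fixed $x\in D\cap\Omega$ this is meromorphic in $|z|>r$. For
$r<|z|<1$ it is the left hand side of \eqref{bil}, as we see by expanding
$(1-zq^j)^{-1}$. By analytic continuation in $z$, it suffices to prove that
$H=E$ for $|z|>M$, $z\notin q^\Z$.

Fix such a $z$. The two sums in \eqref{H} contribute $f(x)$ and $-f(x)$ to
$H(x,z)-zH(qx,z)$, so $H(x,z)=zH(qx,z)$. The function $H(\cdot,z)$ is
holomorphic in $D\cap\Omega$, and the remaining non-zero points of $D$ have
the form $q^m/e$ with $m\geq1$. Multiply the second sum in \eqref{H} by
$1-exq^{-m}$. Its terms become holomorphic near $q^m/e$. It converges
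uniformly on a small circle around this point, hence also inside the
circle. Therefore $R_e(z)$ converges, and
\[
\lim_{x\to q^m/e}(1-exq^{-m})H(x,z)
=\sum_{n\geq m}z^{-n}r_{n-m}(e)=z^{-m}R_e(z).
\]
The function $E$ has the same limits. For $m=0$ this follows from
$\theta(x)/(1-x)\to(q;q)_\infty^2$ as $x\to1$, and for other $m$ from
$E(x,z)=zE(qx,z)$. So $H-E$ is holomorphic in $D\setminus\{0\}$. Its
Laurent coefficients satisfy $\gamma_j=zq^j\gamma_j$, so they all vanish.
\end{proof}

For the second formula we fix $p$ and define polynomials $g_n(x_1,x_2)$ by
\begin{equation}\label{G}
G(w;x_1,x_2)=\frac{(w,px_1x_2w;q)_\infty}{(x_1w,x_2w;q)_\infty}
=\sum_{n=0}^\infty g_n(x_1,x_2)\,w^n .
\end{equation}
In terms of the Al-Salam--Chihara polynomials,
$g_n(\sigma/a,1/a\sigma)=a^{-n}Q_n(\lambda;a,p/a\,|\,q)/(q;q)_n$. We use
nothing about them beyond \eqref{G}.

\begin{proposition}\label{poisson}
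Let $p,x_1,x_2,y_1,y_2$ be non-zero, $p\notin q^{-\Zp}$, and put
$Z=pTx_1x_2y_1y_2$. For small $|T|$,
\begin{multline}\label{pk}
\sum_{n=0}^\infty\frac{(q;q)_n}{(p;q)_n}\,g_n(x_1,x_2)\,g_n(y_1,y_2)\,T^n
=\frac{(Z,Tx_1,Tx_2,Ty_1,Ty_2;q)_\infty}
{(T,Tx_1y_1,Tx_1y_2,Tx_2y_1,Tx_2y_2;q)_\infty}\\
\times{}_8W_7\Bigl(\frac Tq;\frac1{x_1},\frac1{x_2},\frac1{y_1},
\frac1{y_2},\frac Tp;q,Z\Bigr).
\end{multline}
The right hand side is meromorphic in $T$ for $|Z|<1$.
\end{proposition}

\begin{remark}
This is the known non-symmetric Poisson kernel, see Askey, Rahman and
Suslov \cite[(14.8)]{ARS}, Ismail and Stanton \cite[Thm.~4.2]{IS} and Van
der Jeugt and Jagannathan \cite{VJ}. Its resemblance to \eqref{formula} was
pointed out in \cite[\S2]{KR}, but it is not used there. The proof below
borrows two ideas. Liu \cite{Li} proves $q$-Mehler formulas from a
$q$-difference equation in two variables together with a boundary value,
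and Ismail \cite{Is} proves the ${}_1\psi_1$-sum by checking it at the
powers of $q$. The equation that we verify is a contiguous relation for the
${}_8W_7$-series, cf.\ Ismail and Rahman \cite{IR}.
\end{remark}

\begin{proof}
The right hand side of \eqref{pk} is $\sum_{j\geq0}(1-Tq^{2j-1})U_j$, where
\[
U_j=\frac{(Z;q)_\infty}{\prod_{i,l=1}^2(Tx_iy_l;q)_\infty}\,
\frac{(T/p;q)_j\,(pT)^j}{(q,p;q)_j\,(Tq^{j-1};q)_\infty}
\prod_{v=x_1,x_2,y_1,y_2}v^j(1/v;q)_j\,(Tvq^j;q)_\infty .
\]
Away from the poles this sum converges locally uniformly for $|Z|<1$. The
left hand side converges for small $|T|$, so we may compare the two sides
as power series in $T$. We have $U_j=O(T^j)$ and
$v^j(1/v;q)_j=(v-1)\cdots(v-q^{j-1})$. Hence on both sides the
coefficients are polynomials in $x_1,x_2$.

The two sides agree for $x_1=1$. Indeed,
$g_n(1,x_2)=x_2^n(p;q)_n/(q;q)_n$ by \eqref{binom}, so the left hand side
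is $G(Tx_2;y_1,y_2)$. On the right only the term $j=0$ remains, and it has
the same value.

Next we show that both sides are annihilated by the operator
\[
\Delta K=(x_1^{-1}-p)K(qx_1,x_2)-(x_2^{-1}-p)K(x_1,qx_2)
-(x_1^{-1}-x_2^{-1})K(x_1,x_2).
\]
Replacing $x_i$ by $qx_i$ multiplies $G$ by $(1-x_iw)/(1-px_1x_2w)$, and
\[
(x_1^{-1}-p)(1-x_1w)-(x_2^{-1}-p)(1-x_2w)
=(x_1^{-1}-x_2^{-1})(1-px_1x_2w).
\]
So $\Delta g_n=0$, which settles the left hand side.

For the right hand side write $\xi=q^j$ and
\[
h(x)=(1-px)(1-qx)(1-Ty_1x)(1-Ty_2x).
\]
Replacing $x_i$ by $qx_i$ multiplies $U_j$ by
\[
\frac{h(x_i)}{(1-Z)(1-px_i)(1-qx_i/\xi)(1-T\xi x_i)}.
\]
It follows that $(1-Z)\Delta U_j=(\psi(x_1)-\psi(x_2))U_j$, where
\[
\psi(x)=\frac{h(x)}{x(1-qx/\xi)(1-T\xi x)}-\frac1x-pTy_1y_2\,x .
\]
The rational function $\psi$ is bounded at $0$ and at $\infty$. So it is a
constant plus its polar parts at $\xi/q$ and $1/T\xi$, where the residues
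are
\[
-\frac{h(\xi/q)}{1-T\xi^2/q}\qquad\text{and}\qquad
\frac{(T\xi^2/q)\,h(1/T\xi)}{1-T\xi^2/q}.
\]
This gives
\begin{multline}\label{pf}
(1-T\xi^2/q)\,\frac{\psi(x_1)-\psi(x_2)}{x_1-x_2}\\
=\frac{h(\xi/q)}{(x_1-\xi/q)(x_2-\xi/q)}
-\frac{T(p-T\xi)(1-T\xi/q)(y_1-\xi)(y_2-\xi)}{(1-T\xi x_1)(1-T\xi x_2)}.
\end{multline}
From the definition of $U_j$ we read off that the last fraction equals
\[
\frac{U_{j+1}}{U_j}\,\frac{h(\xi)}{(x_1-\xi)(x_2-\xi)}.
\]
Multiplying \eqref{pf} by $U_j$ we thus obtain
\[
(1-Tq^{2j-1})\Delta U_j=\frac{x_1-x_2}{1-Z}\,(V_j-V_{j+1}),\qquad
V_j=\frac{h(q^{j-1})\,U_j}{(x_1-q^{j-1})(x_2-q^{j-1})}.
\]
Since $V_0=0$ and $V_j=O(T^j)$, the sum over $j\geq0$ telescopes to zero.

Finally, let $K(x_1,x_2)$ be the coefficient of a power of $T$ in the
difference of the two sides. It is a polynomial with $\Delta K=0$ and
$K(1,\cdot)=0$. As $q^{-m}\neq p$, the equation $\Delta K=0$ shows that
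$K(q^m,\cdot)=0$ implies $K(q^{m+1},\cdot)=0$. So $K$ vanishes identically
for infinitely many values of $x_1$, and $K=0$.
\end{proof}

\section{The dual transmutation kernel}

To apply Lemma~\ref{bilateral} we need the poles and the growth of a
${}_2\varphi_1$-series. These facts are classical, and we include the
short proofs.

\begin{lemma}\label{phi}
Let $F(x)={}_2\varphi_1(A,B;C;q,x)$, with $ABC\neq0$, $C\notin q^{-\Zp}$
and $|A|\geq|B|$.

\textup{(i)} $F$ is holomorphic on $\C$ except for at most simple poles at
$q^{-n}$, $n\in\Zp$. With $p=qC/AB$ in \eqref{G},
\[
\lim_{x\to q^{-n}}(1-xq^n)F(x)
=\frac{(A,B;q)_\infty}{(q,C;q)_\infty}\,C^ng_n(A/C,B/C).
\]

\textup{(ii)} For every $M>|A|$ we have $F(xq^{-n})=O(M^n)$ as
$n\to\infty$, uniformly on compact subsets of
$\C\setminus(\{0\}\cup q^\Z)$. If $|A|>|B|$, then for each $x$ in this set
either $\limsup|F(xq^{-n})|^{1/n}\leq|B|$ or
$F(xq^{-n})/F(xq^{1-n})\to A$.
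\end{lemma}

\begin{proof}
Choose $N\geq0$ with $|Aq^N|<1$, and put
$\gamma=(A,B;q)_\infty/(q,C;q)_\infty$. For $k\geq N$ the coefficient of
$x^k$ in $F$ is $\gamma\,G(Cq^k;A/C,B/C)$, and the series \eqref{G} for it
converges absolutely. Summing over $k\geq N$ first, we find that $F(x)$ is
a polynomial plus
\[
\gamma\sum_{n=0}^\infty C^ng_n(A/C,B/C)\,\frac{(xq^n)^N}{1-xq^n}.
\]
This series converges locally uniformly away from the points $q^{-n}$,
which proves (i).

Comparison of coefficients gives
\[
(1-x)F(x)=\bigl(1+C/q-(A+B)x\bigr)F(qx)-(C/q-ABx)F(q^2x).
\]
So $F_n=F(xq^{-n})$ satisfies $F_n=(A+B+o(1))F_{n-1}-(AB+o(1))F_{n-2}$,
uniformly on the stated compact sets. The matrices mapping
$(F_{n-1},F_{n-2})$ to $(F_n,F_{n-1})$ converge to a matrix with
eigenvalues $A$ and $B$. In a suitable norm on $\C^2$ this limit has norm
less than $M$, whence $F_n=O(M^n)$. The last claim is Poincar\'e's theorem.
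\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We abbreviate $\omega_k=\omega_k(a,b)$ and
$\phi_\lambda(x)=\phi_\lambda(x;a,b;q)$.

\emph{Convergence.} As $k\to\infty$ the little $q$-Jacobi functions in
\eqref{P} tend to $1$ and $\omega_k\sim(ab)^k$, which leads to the
condition $|t|<1/ab$. As $n\to\infty$ we have
$\omega_{-n-1}/\omega_{-n}\to a^{-2}$, and by Lemma~\ref{phi}(ii)
\begin{equation}\label{growth}
\limsup|\phi_\mu(yq^{-n};c,d;q)|^{1/n}\leq|c\tau|,\qquad
\limsup|\phi_\lambda(yq^{-n})|^{1/n}\leq a|\sigma|.
\end{equation}
So the part of \eqref{P} with $k<0$ converges absolutely for
$|t|>|q^\alpha\sigma\tau|$.

Let $\lambda$ be a mass point with $|\sigma|>1$. Apply the inequality
$\nu(\{\lambda\})\,|(\cF u)(\lambda)|^2\leq\|u\|^2$ to the truncations of
the real sequence $(\phi_\lambda(yq^k))_k$. It shows that this sequence
lies in $\cH$, so the ratio
$\phi_\lambda(yq^{-n})/\phi_\lambda(yq^{1-n})$ cannot tend to $a\sigma$. By
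Lemma~\ref{phi}(ii), the second bound in \eqref{growth} then improves to
$a/|\sigma|$. This proves (i).

\emph{The explicit formula.} Assume $a/b\notin q^\Z$. By \eqref{heine} we
have $P_t=\sum_kz^kf(-yq^k/a)$, where $z=abt$ and
\begin{equation}\label{f}
\begin{split}
f(x)&=\Fq{c\tau^{\pm1}}{cd}{bx}\,\Fq{b\sigma^{\pm1}}{ab}{ax}\\
&=\frac{(ax;q)_\infty}{(bx;q)_\infty}\,
\Fq{d\tau^{\pm1}}{cd}{ax}\,\Fq{b\sigma^{\pm1}}{ab}{ax}.
\end{split}
\end{equation}
Applying \eqref{heine} to both factors in the first line shows that $f$ is
invariant under $(a,c)\leftrightarrow(b,d)$. The first line and
Lemma~\ref{phi} show that $f$ has the poles and the growth required in
Lemma~\ref{bilateral}.

We compute $r_n(a)$ from the second line of \eqref{f}. For both
${}_2\varphi_1$-series there, Lemma~\ref{phi}(i) applies with the same
value $p=qa/b$. Moreover,
\[
\lim_{x\to q^{-n}/a}\frac{(ax;q)_\infty}{(1-axq^n)(bx;q)_\infty}
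=\frac{(q^{-n};q)_n\,(q;q)_\infty}{(bq^{-n}/a;q)_n\,(b/a;q)_\infty}
=\frac{(q;q)_\infty}{(b/a;q)_\infty}\frac{(q;q)_n}{(p;q)_n}
\Bigl(\frac ab\Bigr)^n .
\]
Hence
\[
r_n(a)=\frac{(b\sigma^{\pm1},d\tau^{\pm1};q)_\infty}{(q,ab,cd,b/a;q)_\infty}\,
\frac{(q;q)_n}{(p;q)_n}\,
g_n\Bigl(\frac\sigma a,\frac1{a\sigma}\Bigr)\,
g_n\Bigl(\frac\tau c,\frac1{c\tau}\Bigr)\,(a^2cd)^n .
\]
So $R_a(z)$ is summed by Proposition~\ref{poisson}, with
$T=a^2cd/z=c^2/t$ and $Z=q/z$. For large $|z|$ we get
\[
R_a(z)=\frac{(q/z,b\sigma^{\pm1},d\tau^{\pm1},aq^{2\alpha}\sigma^{\pm1}/t,
c\tau^{\pm1}/t;q)_\infty}
{(q,ab,cd,b/a,c^2/t,q^\alpha\sigma^{\pm1}\tau^{\pm1}/t;q)_\infty}\,
{}_8W_7\Bigl(\frac{c^2}{qt};a\sigma^{\pm1},c\tau^{\pm1},\frac{cd}{qt};
q,\frac qz\Bigr),
\]
and this is meromorphic for $|z|>q$. We obtain $R_b(z)$ by interchanging
$(a,c)$ and $(b,d)$.

Now apply Lemma~\ref{bilateral} with $\kappa=q$ and $x=-y/a$. The estimates
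in the proof of (i) give $r\leq ab|q^\alpha\sigma\tau|$ in general, and
$r\leq ab|q^\alpha\tau/\sigma|$ at a mass point. So \eqref{bil} holds in
both ranges of (ii). After cancelling the factor $(q/z;q)_\infty$ of
$\theta(z)$, it is \eqref{formula}.

\emph{The product formula.} Here we follow \cite{KR}. Put
\[
u_k=t^k\phi_\mu(yq^k;c,d;q),\qquad
v_k=(q^{2\alpha}s/t)^k\phi_\eta(yq^k;cq^\beta,dq^\beta;q).
\]
By \eqref{growth} and the asymptotics of $\omega_k$, the condition on $t$
in (iii) gives $u\in\cH$. By (i) it also makes \eqref{P} converge for all
$\lambda\in[-1,1]$ and at all mass points. The partial sums of \eqref{P}
converge to $\cF u$ in $L^2(d\nu)$, so
$\cF u=P_t(\cdot,\mu;q^\alpha;a,b)$ almost everywhere.

The condition on $s$ says that
$|q^{\alpha+\beta}\rho|<|q^{2\alpha}s/t|<1/\sqrt{ab}$. So in the same way
$v\in\cH$ and $\cF v=P_{q^{2\alpha}s/t}(\cdot,\eta;q^{\alpha+\beta};a,b)$.
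The unitary operator $\cF$ has a real kernel, and therefore
\[
\int_\R(\cF u)(\cF v)\,d\nu=\sum_{k\in\Z}u_kv_k\,\omega_k
=P_s(\mu,\eta;q^\beta;c,d),
\]
where we used $q^{2\alpha k}\omega_k(a,b)=\omega_k(c,d)$.
\end{proof}

\begin{remark}\label{degenerate}
The assumption $a/b\notin q^\Z$ was made only for (ii). Suppose that
$a_0/b\in q^\Z$, and let $a$ vary in a complex neighbourhood of $a_0$, with
$b,\alpha,\sigma,\tau,y$ fixed. By quasi-periodicity we may take $y$ small.
The bound in Lemma~\ref{phi}(ii) is locally uniform in the parameters,
since one norm on $\C^2$ serves for all nearby parameter values. So for
large $|t|$ with $abt\notin q^\Z$, the function $H(-y/a,abt)$ of \eqref{H}
is holomorphic in $a$. For $a\neq a_0$ it equals the right hand side of
\eqref{formula}, by the argument above. That expression is meromorphic in
$(a,t)$, so it has no pole along $a=a_0$. Its restriction to $a=a_0$ agrees
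with $H$ for large $|t|$. By analytic continuation in $t$, it equals $P_t$
throughout both ranges of (ii).
\end{remark}

\end{document}
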